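# FINITE-SAMPLE INFERENCE FOR STATIONARY PROCESSES WHOSE SPECTRA HAVE A PEAK OF UNKNOWN LOCATION AND UNKNOWN TYPE

Claude

*Autonomous unpublished manuscript*

We construct a confidence set for the frequency $\lambda^0$ at which the spectrum of a stationary Gaussian process peaks. The spectral measure need only be unimodal on some band around $\lambda^0$, and it is unrestricted elsewhere. The set requires no bandwidth and has at least its nominal coverage for every sample size $n$. Its diameter is $O_p(n^{-1})$ at a pole and $O_p(n^{-3/2})$ at a spectral line, and both orders are optimal. At a cusp or a smooth maximum it is optimal up to a power of $\log\log n$. Our main theorem shows that the set is nearly optimal at each individual spectrum with a mode inside the band. Up to powers of the logarithms of $n$ and of the condition number of the covariance matrix, no valid confidence set is shorter, even one designed for that spectrum. A logarithmic loss is shown to be unavoidable. The coverage and the upper bounds extend to a class of non-Gaussian linear processes.

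**1. Introduction.** Let $x_1,\dots,x_n$ be observations on a real, zero-mean, covariance stationary process with spectral measure $F$ on the circle $\mathbb T=(-\pi,\pi]$, so that

$$E(x_tx_{t+j})=\int_{\mathbb T}e^{ij\lambda}\,dF(\lambda).$$

We write $f$ for the density of $F$ wherever it has one. A cycle in the data appears as a peak of $F$ at some $\lambda^0\in[0,\pi]$, and one would like to know $\lambda^0$ together with a margin of error.

Three kinds of peak have been studied, each by its own methods. A hidden periodicity produces a spectral line,

$$F(\{\lambda^0\})>0.\tag{1.1}$$

Cyclical long memory produces a pole,

$$f(\lambda)\asymp|\lambda-\lambda^0|^{-\alpha}\quad\text{as }\lambda\to\lambda^0,\qquad 0<\alpha<1,\tag{1.2}$$

where "$\asymp$" means that the ratio of the two sides stays between two positive constants. Finally, the peak may be finite,

$$f(\lambda^0)-f(\lambda)\asymp|\lambda-\lambda^0|^{s}\quad\text{as }\lambda\to\lambda^0,\qquad s>0,\tag{1.3}$$

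with $s=2$ for a typical autoregression.

Under (1.1) the frequency can be estimated with error of order $n^{-3/2}$; see Hannan [10]. Smooth maxima were treated by Müller and Prewitt [14]. For a pole in a parametric model, Giraitis, Hidalgo and Robinson [9] obtained the order $n^{-1}$. Yajima [19] and Hidalgo and Soulier [13] studied semiparametric estimators of the pole and their rates. Hidalgo [12] made semiparametric inference on the pole possible by constructing an estimator with a known limit distribution. Its error is of order $k^{1/2}/n$, for a bandwidth $k$ that grows as a power of $n$.

To use any of these results one must first decide which kind of peak is present. That decision changes the margin of error by a power of $n$, and the data need not settle it. For a given $n$, an autoregression with roots close to the unit circle can be indistinguishable from a line. A peak may also look like one kind at some scales and like another at others.

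This paper has two aims. The first is a confidence set for $\lambda^0$ that is valid in finite samples whatever the kind of peak. The second is to show that little is lost by this generality. At a pole or a line the set has exactly the optimal order, so in particular the factor $k^{1/2}$ of [12] disappears. At a general peak, which need not satisfy any of (1.1)–(1.3), it attains the two-point testing bound of the spectrum at hand up to logarithmic factors.

Several ideas come from work on independent data. Locating modes by comparing bounds on many intervals follows Hengartner and Stark [11] and Dümbgen and Walther [7]. The closest result is that of Paul and Kuchibhotla [15], whose finite-sample confidence sets for the mode of a probability density adapt to the exponent in (1.3). Our benchmark is a local form of the modulus of Donoho and Liu [6]. Such local benchmarks were used by Cai, Low and Xia [3] for shape-constrained regression and by Compton and Valiant [4] for location estimation. For spectra, Davies and Kovac [5] and Anevski and Soulier [1] used shape restrictions to estimate $f$ itself.

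Two difficulties have no counterpart for independent data. First, every filter of finite length leaks, and we place no bound on the power that may leak in. Thomson [18] bounded leakage through the total power. We instead measure it, band by band, with a second filter. Second, the attainable precision can be far below the Fourier spacing $2\pi/n$, where comparisons between bands no longer help. There we compare two Prony-type frequency estimates, formed from the even and odd parts of the sample. That test is related in spirit to Edelman's [8] interval for a mode from a single observation.

Section 2 defines the confidence set and Section 3 states its properties. Section 4 treats non-Gaussian processes. The proofs are in Section 5 and rest on the lemmas of Section 6. Section 7 concludes.

**2. Regularity conditions and the confidence set.** Fix a confidence level $1-\varepsilon$ with $0<\varepsilon\le1/5$. Throughout, $J$ is a closed subinterval of $[0,\pi]$.

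DEFINITION 2.1. A point $\theta\in J$ is a *mode of $F$ on $J$* if, on the interior of $J$ with $\theta$ removed, $F$ has a density that is nondecreasing to the left of $\theta$ and nonincreasing to the right of $\theta$.

CONDITION C.1. $\{x_t\}$ is a zero-mean stationary Gaussian process.

CONDITION C.2. $\lambda^0$ is a mode of $F$ on $J$.

Condition C.2 allows an atom or a pole at $\lambda^0$, as well as jumps, flat pieces and zeros. It says nothing about frequencies outside $\pm J$, where there may be further poles, lines or a singular continuous part.

The construction uses bands of all dyadic widths. For $r=2^j$, $j=0,1,\dots$, put $w=128r/n$. A *window* of scale $w$ is an interval

$$I=(\varphi-5w,\varphi+5w)\subset(0,\pi),\qquad\varphi\in w\mathbb Z,$$

and its *core* is $I^\circ=[\varphi-w,\varphi+w]$. Every subinterval of $(0,\pi)$ of length at least $11w$ contains a window of scale $w$.

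Let $N=\lceil16/w\rceil$, and let $K$ be the probability density on $\mathbb T$ proportional to $\{\sin(N\lambda/2)/\sin(\lambda/2)\}^{2r}$. Define

$$a=K*1_{[-2w,2w]},\qquad b=K*1_{[-4w,4w]},\qquad\tilde a=2a(1-b),\qquad H=\int_{\mathbb T}a^2.$$

The functions $a(\lambda)=\sum_la_le^{il\lambda}$ and $\tilde a(\lambda)=\sum_l\tilde a_le^{il\lambda}$ are real, even trigonometric polynomials of degrees less than $n/8$ and $n/4$. Put

$$Y_t=\sum_la_le^{-il\varphi}x_{t+l},\qquad\tilde Y_t=\sum_l\tilde a_le^{-il\varphi}x_{t+l},$$

$$Q_I=\Big(\frac1{MH}\sum_t|Y_t|^2\Big)^{1/2},\qquad W_I=\Big(\frac1{MH}\sum_t|\tilde Y_t|^2\Big)^{1/2}.$$

Here $M=\lfloor n/2\rfloor$ and $t$ runs over the $M$ consecutive integers starting at $\lceil n/4\rceil$, so only $x_1,\dots,x_n$ are used. The statistic $Q_I$ estimates $f^{1/2}$ on $I$, while $W_I$ monitors leakage from outside $I$.

For $z\ge1$ let $\eta_I(z)=4(z/r)^{1/2}$ and

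$$L_I(z)=\frac{(Q_I-e^{2z}W_I)_+}{1+\eta_I(z)},\qquad U_I(z)=\frac{Q_I}{1-\eta_I(z)},$$

with $U_I(z)=\infty$ if $\eta_I(z)\ge1$. Note that $L_I$ is nonincreasing in $z$ and $U_I$ is nondecreasing.

Next, with $t_0=\lceil n/2\rceil$, put

$$u_I^+=\frac{\operatorname{Re}(Y_{t_0-1}+Y_{t_0+1})}{2\operatorname{Re}Y_{t_0}},\qquad u_I^-=\frac{\operatorname{Im}(Y_{t_0-1}+Y_{t_0+1})}{2\operatorname{Im}Y_{t_0}}.$$

For a pure sinusoid of frequency $\lambda$, both ratios equal $\cos\lambda$.

Finally, for a candidate frequency $\theta$, give the window $I$ the weight

$$p_I(\theta)=\frac{\varepsilon}{30(j+1)^2(1+|\varphi-\theta|/w)^2},\qquad z_I(\theta)=-\log p_I(\theta).$$

DEFINITION 2.2. The set $\hat C(J)$ consists of those $\theta\in J$ that are rejected by neither of the following rules.

(A) Reject $\theta$ if there are disjoint windows $I,I'\subset J$, with $I'$ lying between $I$ and $\theta$, such that $L_I(z_I(\theta))>U_{I'}(z_{I'}(\theta))$.

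(B) Reject $\theta$ if there is a window $I\subset J$ with $\theta\in I^\circ$ such that both ratios $u_I^\pm$ are defined and

$$u_I^+\in\cos(I^\circ),\qquad|u_I^+-u_I^-|<\frac{p_I(\theta)}9\,|u_I^+-\cos\theta|.\tag{2.1}$$

Rule (A) rejects when the spectrum falls significantly on the way toward $\theta$. Rule (B) rejects when two frequency estimates agree with each other much better than with $\theta$. If an interval is preferred, $\hat C(J)$ may be replaced by its convex hull in all that follows.

**3. Statistical properties of the confidence set.** We begin with coverage.

THEOREM 3.1. *Assume Condition* C.1. *For every $n$, every $F$ and every $\lambda^0\in[0,\pi]$,*

$$\Pr\{\lambda^0\in\hat C(J)\text{ for all }J\text{ on which }\lambda^0\text{ is a mode of }F\}\ge1-\varepsilon.$$

Since the statement is simultaneous in $J$, the band may be chosen after looking at the data.

We measure the size of the set by

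$$\hat d(J)=\sup\{|\theta-\lambda^0|:\theta\in\hat C(J)\},$$

with $\sup\emptyset=0$. Let $P^m_G$ be the law of $m$ consecutive observations of the zero-mean Gaussian process with spectral measure $G$, and let $\mathrm{TV}$ denote total variation distance. For given $J$ and $\lambda^0$, define

$$\omega_m(F)=\sup\{|\theta-\lambda^0|:\theta\text{ is a mode on }J\text{ of some }G\text{ with }\mathrm{TV}(P^m_F,P^m_G)\le1/10\}.$$

Call a confidence set *valid* if, for every Gaussian spectrum and each of its modes on $J$, it covers that mode with probability at least $1-\varepsilon$. Let $C'$ be a valid set based on $m$ observations, and let $\theta$ be as in the definition of $\omega_m(F)$. Under $F$, the set $C'$ contains both $\lambda^0$ and $\theta$ with probability at least $9/10-2\varepsilon$. Hence

$$P_F^m\{\operatorname{diam}C'>d\}\ge1/2\qquad\text{for all }d<\omega_m(F).\tag{3.1}$$

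This bound applies even to a procedure built to be short at the single spectrum $F$. Our main result is that $\hat C(J)$ nearly attains it.

THEOREM 3.2. *There are constants $D_1,D_2$, depending only on $\varepsilon$, with the following property. Assume Conditions* C.1 *and* C.2 *and $n\ge3$. Suppose that the covariance matrix of $(x_1,\dots,x_n)$ is nonsingular, with condition number $R$, and put*

$$\Lambda=\log(nR),\qquad\delta_n=D_1\Lambda^4/n,\qquad m=\lfloor n/(D_1\Lambda^3)\rfloor.$$

*If $\lambda^0$ is at distance at least $100\delta_n$ from the endpoints of $J$, then with probability at least $1-\varepsilon$,*

$$\hat d(J)\le D_2\Lambda^4\,\omega_m(F).$$

*When $\omega_m(F)\ge\delta_n$, the factor $D_2\Lambda^4$ can be replaced by $4$.*

The theorem is nonasymptotic, so $F$ may depend on $n$. It therefore covers nearly deterministic cycles, weak poles and a line superimposed on a pole. For a fixed $F$ that dominates a positive multiple of Lebesgue measure, $R=O(n)$ and $\Lambda=O(\log n)$.

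Together, (3.1) and Theorem 3.2 identify $\omega$, up to logarithmic factors, as the precision with which a spectral peak can be located under Condition C.2. For the classical kinds of peak we have sharper statements.

THEOREM 3.3. *Assume Conditions* C.1 *and* C.2, *with $F$ and $J$ fixed and $J$ a neighborhood of $\lambda^0$ relative to $[0,\pi]$. Then $\hat d(J)=O_p(d_n)$ in each of the following cases.*

(a) *$F(\{\lambda^0\})=0$,* (1.2) *holds and $d_n=n^{-1}$.*

(b) *$0<\lambda^0<\pi$,* (1.1) *holds, $f$ is bounded near $\lambda^0$ and $d_n=n^{-3/2}$.*

(c) *$F(\{\lambda^0\})=0$,* (1.3) *holds and $d_n=(n^{-1}\log\log n)^{1/(2s+1)}$.*

*If, in addition, $F$ dominates a positive multiple of Lebesgue measure, then for large $n$, $\omega_n(F)$ is at least a positive multiple of $n^{-1}$, $n^{-3/2}$ and $n^{-1/(2s+1)}$, respectively.*

Cases (a) and (c) include $\lambda^0=0$ and $\lambda^0=\pi$. In case (c), faster rates are possible under further smoothness or a parametric model, but by (3.1) not for sets that are valid under Condition C.2 alone.

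The model of [12] is unimodal only on an unknown neighborhood of the pole. The next result shows that this is enough.

COROLLARY 3.4. *Assume Condition* C.1. *Suppose that, near $\lambda^0$ in $[0,\pi]$, $F$ has density $|\lambda-\lambda^0|^{-\alpha}g(\lambda)$, with $0<\alpha<1$ and $g$ positive and Lipschitz. Let $J_n$ be random intervals whose lengths tend to zero in probability, with $\Pr\{\lambda^0\in J_n\}\to1$. Then*

$$\liminf_{n\to\infty}\Pr\{\lambda^0\in\hat C(J_n)\}\ge1-\varepsilon\qquad\text{and}\qquad\hat d(J_n)=O_p(n^{-1}).$$

Under the conditions of Theorem 3.1 of [12], the estimator given there has error $O_p(n^{-3/5})$. One may then take for $J_n$ the points of $[0,\pi]$ within $n^{-1/2}$ of it. No estimate of $\alpha$ or $g$ is needed.

The last result of this section shows that no valid procedure satisfies Theorem 3.2 with $m$ of larger order than $n/\log n$.

THEOREM 3.5. *Fix $J$ of positive length. For all large $n$ there is a finite family of spectra $F_k$, with densities between $1$ and $2$ and with modes $\lambda^0_k$ on $J$ lying in the middle third of $J$, such that:*

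(a) *every valid set $C'$ based on $n$ observations satisfies, for some $k$,*

$$P^n_{F_k}\Big\{\sup_{\theta\in C'}|\theta-\lambda_k^0|\ge n^{-1/4}\Big\}\ge1/2;$$

(b) *$\max_k\omega_m(F_k)=O(n^{-1/2})$ whenever $m\le n$ and $m\log n/n\to\infty$.*

**4. Non-Gaussian linear processes.** Gaussianity can be weakened as follows.

CONDITION C.3. $\{x_t\}$ is covariance stationary, and each $x_t$ lies in the closed linear span of independent variables $\xi_1,\xi_2,\dots$ with mean zero and variance one. For a known $\kappa$, each $\xi_i$ has a density bounded by $\kappa$ and satisfies $E\exp(\xi_i^2/\kappa^2)\le2$.

This covers one-sided and two-sided linear processes with such innovations, to which sinusoids with independent random coefficients may be added.

THEOREM 4.1. *There is a constant $A=A(\kappa)$ with the following property. Replace $z_I(\theta)$ by $Az_I(\theta)$ in rule* (A), *and $p_I(\theta)/9$ by $(p_I(\theta)/A)^3$ in rule* (B). *Then Theorems* 3.1–3.3 *and Corollary* 3.4 *hold with Condition* C.3 *in place of Condition* C.1, *the constants now depending also on $\kappa$.*

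Here $\omega_m(F)$ is still the Gaussian modulus. We do not claim that it is a lower bound for every innovation law.

**5. Auxiliary results and proofs.** We write $C$ for a constant whose value may change from line to line. For a window $I$, let $\underline f_I$ be the largest $c$, and $\overline f_I\le\infty$ the smallest $c$, for which $dF\ge c\,d\lambda$ and $dF\le c\,d\lambda$, respectively, hold on $I$. The quantities $\rho_I$, $\tau_I$, $v$ and $B$ are defined in Section 6.

5.1. *Proof of Theorem* 3.1. Write $p_I=p_I(\lambda^0)$ and $z_I=z_I(\lambda^0)$. Summing first over $\varphi$ and then over $j$ gives

$$\sum_Ip_I\le\frac\varepsilon{30}\cdot\frac{\pi^2}3\cdot\frac{\pi^2}6<\frac\varepsilon5.$$

By Lemmas 6.3(a) and 6.4(a), the following statements hold outside an event of probability $5\sum_Ip_I<\varepsilon$. Every window satisfies $L_I(z_I)^2\le\overline f_I$ and $U_I(z_I)^2\ge\underline f_I$. Moreover, (2.1) fails at $\theta=\lambda^0$ for every window such that $\lambda^0\in I^\circ$ and $\lambda^0$ is a mode on the closure of $I$.

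Let $\lambda^0$ be a mode on $J$. If $I,I'\subset J$ and $I'$ lies between $I$ and $\lambda^0$, then $\overline f_I\le\underline f_{I'}$. Hence neither rule rejects $\lambda^0$. □

5.2. *Proof of Theorem* 3.2. Both $\hat C(J)$ and $\omega=\omega_m(F)$ are scale invariant. We may therefore assume that the smallest eigenvalue of the covariance matrix is $1$, so that $F(\mathbb T)\le R$. The constants $C_0,C_1,C_2,C_3,D_1$ are chosen in that order, each sufficiently large and depending only on $\varepsilon$.

Put $z=\log(100/\varepsilon)$, and choose $y=C_0\Lambda$ so that $y\ge z$ and $y\ge z_I(\theta)$ for all $I$ and $\theta$. Write $L_I,U_I,\eta_I,\rho_I$ for the values at $y$. Then $L_I>U_{I'}$ implies that rule (A) rejects every $\theta\in J$ beyond $I'$.

Call a window *wide* if $r\ge C_1\Lambda$. Since $\rho_I\le4e^{3y}2^{-r}(2R/w)^{1/2}$, we can choose $C_1$ so that all wide windows satisfy

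$$\eta_I\le1/2,\qquad\rho_I\le\eta_I/20,\qquad4^{-r}R\le w^5/320.\tag{5.1}$$

By the normalization and Lemma 6.1,

$$\frac w{4\pi}\le\sum_la_l^2\le E|Y_t|^2\le F(I)+4^{-r}R.$$

Hence every wide window satisfies

$$F(I)\ge w/20,\qquad\text{and so}\qquad\overline f_I\ge1/200.\tag{5.2}$$

By Lemma 6.3(b), a given wide window satisfies all of the following with probability at least $1-\varepsilon/20$:

$$\begin{aligned}U_I&\le(1+5\eta_I)\overline f_I^{\,1/2},\\ L_I&\ge(1-3\eta_I)\underline f_I^{1/2}\quad\text{if }\underline f_I\ge1/200,\\ L_I&\ge10^{-3}\varepsilon\,(F(I^\circ)/w)^{1/2}-1/40.\end{aligned}\tag{5.3}$$

The windows to which we apply (5.3) depend on $F$ but not on the data. We treat distances above and below $\delta_n$ in two propositions.

PROPOSITION 5.1. *If $\delta\ge\delta_n$ and $\delta>\omega$, then $\hat d(J)\le2\delta$ with probability at least $1-\varepsilon/5$.*

PROOF. We show that all $\theta\in J$ with $\theta>\lambda^0+2\delta$ are rejected when (5.3) holds for two suitable windows. The other side is symmetric. We may assume that $\lambda^0+2\delta<\max J$.

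Put $c=f(\lambda^0+\delta)$, and take a window $I'\subset(\lambda^0+\delta,\lambda^0+2\delta)$ of scale greater than $\delta/22$. It is wide and $\overline f_{I'}\le c$, so $c\ge1/200$. Let $\lambda_-=\max(\lambda^0-\delta,\min J)$, and for $t>0$ define

$$E_t=\{\lambda^0\}\cup\{\lambda\in(\lambda_-,\lambda^0+\delta):f(\lambda)>c(1+t)\}.$$

By Condition C.2, $E_t$ is an interval. Denote its length by $\ell(t)$, so that $\ell(t)\le2\delta$.

*Case 1: $\ell(t)\ge C_2\Lambda/(nt^2)$ for some $t\in(0,1]$.* Take a window $I\subset E_t$ of scale greater than $\ell(t)/22$. For large $C_2$, both $I$ and $I'$ are wide and $\eta_I,\eta_{I'}\le t/40$. Then (5.3) gives

$$L_I\ge(1-3t/40)(1+t)^{1/2}c^{1/2}>(1+t/8)c^{1/2}\ge U_{I'}.$$

*Case 2: Case 1 fails and $F(E_1)\ge C_3c\Lambda/n$.* Take the smallest scale with $r\ge C_1\Lambda$ and $w\ge2C_2\Lambda/n$, and a window $I$ of that scale with $|\varphi-\lambda^0|\le w/2$. Its core contains $E_1$. For large $D_1$, it lies in $J$ to the left of $I'$. For large $C_3$, the last line of (5.3) gives $L_I>4c^{1/2}>U_{I'}$.

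*Case 3: neither case holds.* We show that this contradicts $\delta>\omega$. Let

$$V=\{\lambda^0\}\cup\{\lambda\in(\lambda_-,\lambda^0+\delta):f(\lambda)\ge c\},$$

an interval of length between $\delta$ and $2\delta$. Put $c'=\max(c,f(\lambda_-))$ if $\lambda_->\min J$, and $c'=c$ otherwise. Let $G$ have constant density $c'$ on $\pm V$ and agree with $F$ elsewhere. Since $f\le c'$ in $J$ on both sides of $V$, the point $\lambda^0+\delta$ is a mode of $G$ on $J$.

Write $c'=c(1+t_*)$. For $0<t<t_*$ we have $E_t\supset(\lambda^0-\delta,\lambda^0)$, so $\ell(t)\ge\delta$. As Case 1 fails and $\delta>C_2\Lambda/n$, it follows that $t_*\le1$ and $\delta t_*^2\le C_2\Lambda/n$. The failure of Case 1 also gives

$$\int_{V\setminus E_1}(f/c-1)^2\,d\lambda\le\int_0^12t\,\ell(t)\,dt\le C\Lambda^2/n,$$

on splitting the last integral at $t=1/n$.

Apply Lemma 6.6 to subintervals of $V$ of length $\delta_n$, noting that $m\delta_n\le\Lambda$. This gives $\sup_V\|v\|^2\le Cn/(cD_1\Lambda^2)$. Let $\Gamma_1$ and $\Gamma_2$ be the restrictions of $G-F$ to $V\setminus E_1$ and to $E_1$. By Lemma 6.5(b),

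$$\|B(\Gamma_1)\|_2^2\le\frac{Cn}{cD_1\Lambda^2}\int_{V\setminus E_1}\frac{(c'-f)^2}{c}\,d\lambda\le\frac C{D_1},$$

$$\|B(\Gamma_2)\|_2\le\frac{Cn}{cD_1\Lambda^2}\{F(E_1)+2c\,\ell(1)\}\le\frac C{D_1}.$$

Here $C$ does not depend on $D_1$. For large $D_1$, Lemma 6.5(a) gives $\mathrm{TV}(P_F^m,P_G^m)\le1/10$. Thus $\omega\ge\delta$, a contradiction. □

PROPOSITION 5.2. *With probability at least $1-\varepsilon/2$, rule* (B) *rejects every $\theta$ with $C\Lambda^4\omega<|\theta-\lambda^0|\le2\delta_n$.*

PROOF. Take a window $I$ with $8\delta_n\le w<16\delta_n$ and $|\varphi-\lambda^0|\le w/2$. It lies in $J$. Put

$$\mu=F(I),\qquad\tau^2=\mu^{-1}\int_I(\lambda-\lambda^0)^2\,dF.$$

We first show that rule (B) locates $\lambda^0$ to within about $\tau$, and then that $\omega$ is not much smaller than $\tau$.

Condition C.2 gives $\mu\le11F(I^\circ)$. The interval $(\varphi+2w,\varphi+5w)$ contains a wide window of scale $w/4$, so (5.2) yields

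$$\mu\tau^2\ge w^3/80.\tag{5.4}$$

On $I$ we have $|\cos\lambda-\cos\lambda^0|\le2|\lambda-\lambda^0|\sin\varphi$ by (6.1). Using (5.1), (5.4) and $\sin\varphi\ge w$, we obtain

$$\int(\cos\lambda-\cos\lambda^0)^2a(\lambda-\varphi)^2\,dF\le4\mu\tau^2\sin^2\varphi+4^{1-r}R\le5\mu\tau^2\sin^2\varphi.$$

Thus $\tau_I^2\le55\tau^2$. Also $j+1\le C\log\Lambda$. By Lemma 6.4(b) with $t=8/\varepsilon$, with probability at least $1-\varepsilon/2$ rule (B) rejects every $\theta$ with

$$C(\log\Lambda)^2\tau<|\theta-\lambda^0|\le2\delta_n.\tag{5.5}$$

Next, the points within $\tau/2$ of $\lambda^0$ contribute at most $\mu\tau^2/4$ to the integral defining $\mu\tau^2$. Divide the rest of $I$ into the one-sided shells

$$\{\lambda\in I:h<\pm(\lambda-\lambda^0)\le2h\},\qquad h=2^{k-1}\tau,\quad k\ge0.$$

By (5.4) and $\mu\le R$, we have $w/\tau\le(nR)^{1/2}$, so at most $C\Lambda$ shells are nonempty. One of them contributes at least $\mu\tau^2/(C\Lambda)$, and by monotonicity its contribution is at most $4h^3f(\lambda^0\pm h)$. Consequently

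$$f\ge\frac{\mu\tau^2}{C\Lambda h^3}$$

on an interval of length $h$ that has $\lambda^0$ as an endpoint. Here $\tau/2\le h\le88\delta_n$, so $mh\le100\Lambda$.

Let $\delta=\tau/(C_4\Lambda^{7/2})$ and $Z=(\lambda^0-\delta,\lambda^0+\delta)$. For large $C_4$, the closure of $Z$ lies in $I$, and Lemma 6.6 applies at all points of $Z$. It gives $\sup_Z\|v'\|^2\le C\Lambda^7/(\mu\tau^2)$, and therefore

$$F(Z)\,\delta^2\sup_Z\|v'\|^2\le C/C_4^2.$$

For large $C_4$, Lemma 6.5(c) gives $\omega\ge\delta$, that is, $\tau\le C_4\Lambda^{7/2}\omega$. Substituting in (5.5) proves the proposition. □

If $\omega\ge\delta_n$, Proposition 5.1 with $\delta=2\omega$ gives $\hat d(J)\le4\omega$. If $\omega<\delta_n$, apply it with $\delta=\delta_n$ and then apply Proposition 5.2. This proves the theorem. □

5.3. *Proof of Theorem* 3.3. Constants may now depend on $F$. We consider $\theta>\lambda^0$, the other side being symmetric.

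Fix a large constant $T\ge12$. For each scale $w$ in a range specified below, choose a window

$$I'_w\subset(\lambda^0+Tw,\lambda^0+(T+11)w).$$

In cases (a) and (c), choose a window $I_w\subset(\lambda^0,\lambda^0+11w)$ of the same scale. In case (b), choose $I_w$ with center within $w/2$ of $\lambda^0$.

The pair $(I_w,I_w')$ is used for those $\theta$ with $(T+11)w\le\theta-\lambda^0\le2(T+11)w$. For such $\theta$, both windows have $z_I(\theta)\le C+2\log(j+1)$. The pair of largest scale is also used for all remaining larger $\theta$, for which $z_I(\theta)\le C\log n$. In each case we apply Lemma 6.3(b) with a value of $y$ that dominates the relevant $z_I(\theta)$.

(a) Use the scales with $r_0\le r\le(\log n)^2$, and take $z=\log r$ and $y=Cr^{1/2}$. Since $F$ gives mass at most $Cu^{1-\alpha}$ to the arc of radius $u$ about $\lambda^0$, summation over dyadic arcs gives

$$\int\Psi(\lambda-\varphi)^2\,dF\le C4^{-r}w^{1-\alpha}$$

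for both windows. Hence $\eta_I(y)$ and $w^{\alpha/2}\rho_I(y)$ tend to zero as $r\to\infty$, uniformly in $n$.

For large $T$, (1.2) gives $\underline f_{I_w}\ge4\overline f_{I'_w}$ and $\underline f_{I_w}\ge w^{-\alpha}/C$. So for large $r_0$ we have $L_{I_w}(y)>U_{I_w'}(y)$ at all these scales, except with probability $\sum10/r\le20/r_0$. On that event every $\theta\ge\lambda^0+Cr_0/n$ is rejected.

(b) Use the same scales and the same $z$ and $y$. Both windows have $\rho_I(y)\le Ce^{3y}2^{-r}w^{-1/2}$, and $\overline f_{I_w'}\le C$. Since $\lambda^0$ lies in the core of $I_w$, Lemma 6.3(b) gives

$$L_{I_w}(y)\ge C^{-1}r^{-1}w^{-1/2}-\rho_{I_w}(y).$$

Moreover $r^{-1}w^{-1/2}\to\infty$ uniformly over these scales. As in (a), $\hat d(J)\le Cr_0/n$ for large $n$, except with probability $40/r_0$.

Now fix $r\ge2$ so large that $w/2\ge Cr_0/n$, and take a window $I$ with $|\varphi-\lambda^0|\le w/2$. By Lemma 6.1,

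$$(\cos\lambda-\cos\lambda^0)^2a(\lambda-\varphi)^2\le C\min\{|\lambda-\lambda^0|^2,\ w^4|\lambda-\lambda^0|^{-2}\}.$$

Because $f$ is bounded near $\lambda^0$ and $F$ is finite, the integral of the right side is $O(w^3)$. Since $F(I^\circ)\ge F(\{\lambda^0\})$, we get $\tau_I=O(n^{-3/2})$, and Lemma 6.4(b) completes this case.

(c) Use the scales $w=2^kw_0\le n^{-1/(4s+2)}$, $k\ge0$, where $w_0$ is the smallest scale exceeding $T'd_n$ and $T'\ge1$. Take $z=k+\log\log n$ and $y=Cz$. This choice also serves for the largest scale, where $k\asymp\log n$.

For large $T$, (1.3) gives $\underline f_{I_w}-\overline f_{I_w'}\ge w^s$. On the other hand,

$$\eta_I(y)^2\le\frac{Cz}{nw}\le\frac{Cw^{2s}}{T'},$$

and $\rho_I(y)$ decays faster than any power of $n$. For large $T'$, therefore, $L_{I_w}(y)>U_{I_w'}(y)$ at all these scales, except with probability $\sum_k10e^{-z}=O(1/\log n)$.

We turn to the lower bounds, for which we use Lemma 6.5 with $m=n$. The covariance matrix dominates a fixed multiple of the identity, so $\|v\|^2\le Cn$ and $\|v'\|^2\le Cn^3$. Case (b) follows at once from Lemma 6.5(c).

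In cases (a) and (c), let $Z=(\lambda^0-\delta,\lambda^0+\delta)\cap(0,\pi)$. Define $G$ by replacing $f$ on $\pm Z$ with the constant $\min\{f(\lambda^0-\delta),f(\lambda^0+\delta)\}$. Then $G$ has a mode on $J$ at distance $\delta$ from $\lambda^0$. Let $\Gamma$ be the restriction of $G-F$ to $Z$. In case (c), Lemma 6.5(b) gives $\|B(\Gamma)\|_2^2\le Cn\delta^{2s+1}$, which suffices.

In case (a), the de la Vallée Poussin kernel $V_n$ reproduces trigonometric polynomials $p$ of degree at most $n$ and satisfies $|V_n(u)|\le Cn(1+n|u|)^{-2}$. Also $dF(u)\ge C^{-1}|u-\lambda^0|^{-\alpha}du$ on $\mathbb T$. For $|\lambda-\lambda^0|\le1/n$, the Cauchy–Schwarz inequality gives

$$|p(\lambda)|^2\le C\int|p|^2dF\int V_n(\lambda-u)^2|u-\lambda^0|^\alpha du\le Cn^{1-\alpha}\int|p|^2dF.$$

By (6.3) and Lemma 6.5(b), $\|B(\Gamma)\|_2\le C(n\delta)^{1-\alpha}$ for $\delta\le1/n$. Take $\delta$ to be a small multiple of $1/n$. □

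5.4. *Proof of Corollary* 3.4. Near $\lambda^0$ we have $(\log f)'=-\alpha/(\lambda-\lambda^0)+O(1)$ almost everywhere. So $\lambda^0$ is a mode on a fixed neighborhood $J$, and $\lambda^0\in J_n\subset J$ with probability tending to one. Coverage follows from Theorem 3.1. In the proof of Theorem 3.3(a), the windows that reject $\theta$ lie between $\lambda^0$ and $\theta$. They are therefore contained in $J_n$ whenever $\lambda^0$ and $\theta$ are, which gives the rate. □

5.5. *Proof of Theorem* 3.5. Put $h=n^{-1/2}$ and $t^2=\log n/(4nh)$. Choose $k_n\asymp n^{1/4}$ points $\lambda_k^0$ in the middle third of $J$, spaced $n^{-1/4}$ apart. Let $S_k$ be the interval of length $h$ centered at $\lambda_k^0$. Let $F_k$ have density $1+t$ on $\pm S_k$ and $1$ elsewhere, and let $F_0$ be Lebesgue measure.

(a) Apply (6.4) and Lemma 6.5(b) with $F=F_0$ and $m=n$, so that $\|v\|^2=n/(2\pi)$. The Kullback–Leibler divergence of $P^n_{F_k}$ from $P^n_{F_0}$ is then at most $t^2hn/(2\pi)=\log n/(8\pi)$. By Fano's inequality, the average probability of identifying $k$ correctly is at most

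$$\frac{\log n/(8\pi)+\log2}{\log k_n}\longrightarrow\frac1{2\pi}<0.3.$$

If (a) failed, then under each $F_k$ the set $C'$ would contain $\lambda_k^0$ and none of the other points with probability at least $1/2-\varepsilon\ge0.3$. This is a contradiction.

(b) Use the windows for sample size $m$. Take $I\subset S_k$, and take $I'$ in the adjacent interval of length $h$ on the right, both of scale greater than $h/22$. Then $r\asymp mh$ and $t^2mh\to\infty$, so $\eta_I(6)$ and $\rho_I(6)$ are $o(t)$ for both windows.

By Lemma 6.3(b), the event $\{L_I(6)>U_{I'}(6)\}$ has probability at least $1-10e^{-6}$ under $F_k$. By Lemma 6.3(a), it has probability at most $8e^{-6}$ under any $G$ with a mode on $J$ to the right of $I'$. The left side is symmetric, so $\omega_m(F_k)\le3h/2$. □

5.6. *Proof of Theorem* 4.1. We use two results of Rudelson and Vershynin for $\xi=(\xi_i)$ as in Condition C.3, with constants depending only on $\kappa$. By Theorem 2.1 of [16], every real matrix $S$ satisfies

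$$\Pr\{|\,\|S\xi\|-\|S\|_2|>t\}\le2\exp\{-t^2/(C\|S\|_{\rm op}^2)\}.\tag{5.6}$$

By Theorem 1.1 of [17], if $S$ has $d$ orthonormal rows, then $S\xi$ has a density bounded by $C^d$. Both results extend by truncation to matrices with finitely many square-summable rows.

The second result implies

$$\Pr\{\|S\xi\|<t\|S\|_2\}\le Ct.\tag{5.7}$$

To see this, let $\zeta$ be an independent standard normal vector. Fix $\xi$ in the event in (5.7). With probability at least $3/4$ over $\zeta$, both $\|S^{\top}\zeta\|\ge\|S\|_2/10$ and $|\zeta^{\top}S\xi|\le2\|S\xi\|$ hold; the first uses the Gaussian small-ball bound in the proof of Lemma 6.2. Then $|\zeta^{\top}S\xi|\le20t\|S^{\top}\zeta\|$. Conditionally on $\zeta$, this last event has probability at most $Ct$, which proves (5.7).

Apart from the definition of $\omega_m$, Gaussianity enters the proofs concerned only through Lemmas 6.2 and 6.4. With (5.6) and (5.7) in place of their Gaussian versions, the proof of Lemma 6.2 gives failure probabilities at most $Ce^{-z/C}$. Replacing $z$ by $Az$ restores the original ones.

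Each event in Lemma 6.4 says that the vector formed by the two numerators and two denominators lies in a cone. Write that vector as a linear image of $S\xi$, where $S$ has $d\le4$ orthonormal rows. If the cone has probability $\sigma$ when $\xi$ is Gaussian, then under Condition C.3 its probability is at most

$$\inf_{t\ge1}\,(4t^{-2}+Ct^4\sigma)\le C\sigma^{1/3},$$

by Chebyshev's inequality outside the ball of radius $t$ and the density bound inside it.

Hence, for large $A$, the modified rule (B) errs at a given window with probability at most $p_I(\theta)$. Lemma 6.4(b) holds with failure probability $Ct^{-1/3}$ and with $(j+1)^6\varepsilon^{-3}$ in place of $(j+1)^2\varepsilon^{-1}$. This changes $(\log\Lambda)^2$ in (5.5) to $(\log\Lambda)^6$, which is still $O(\Lambda^{1/2})$.

In the proof of Theorem 3.3(b), the factor $r^{-1}$ becomes $r^{-A}$, which is harmless because $r\le(\log n)^2$. All other steps change only in their constants. □

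**6. Technical lemmas.** Lemmas 6.2–6.4 assume Condition C.1. We write $\|\cdot\|_2$ and $\|\cdot\|_{\rm op}$ for the Frobenius and operator norms. Distances between frequencies are measured on $\mathbb T$, and

$$\Psi(\lambda)=2^{-r}\min\{1,(3w/|\lambda|)^r\}.$$

LEMMA 6.1. *The filters of a window have the following properties.*

(a) *$0\le a\le1$, $a\ge1-2^{-r}$ for $|\lambda|\le w$, and $a\le\Psi$ for $|\lambda|\ge3w$.*

(b) *$0\le\tilde a\le2\Psi$ everywhere, and $\tilde a\ge a$ for $|\lambda|\ge5w$.*

(c) *$w/2\le H\le4w$, $MH\ge21r$ and $\int_{-5w}^{5w}a^2\ge(1-2r^{-1/2})H$.*

PROOF. The function $|\sin(N\lambda/2)/(N\sin(\lambda/2))|$ is at least $2/\pi$ for $|\lambda|\le\pi/N$, and at most $\pi/(N|\lambda|)$ everywhere. Since $N\ge16/w$, for $u\ge w$ we get

$$\int_{|\lambda|\ge u}K\le\frac\pi2\Big(\frac{\pi^2}{2Nu}\Big)^{2r-1}\le\Big(\frac w{2u}\Big)^r.$$

Part (a) follows, because $|\lambda|-2w\ge|\lambda|/3$ when $|\lambda|\ge3w$. In the same way, $1-b\le2^{-r}$ for $|\lambda|\le3w$ and $b\le1/2$ for $|\lambda|\ge5w$, which gives (b).

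For (c), part (a) gives $w/2\le H\le\int a=4w$, and $M\ge n/3$. Finally,

$$\int_{|\lambda|\ge5w}a^2\le3.6\cdot4^{-r}w\le2r^{-1/2}H.\qquad\square$$

LEMMA 6.2. *Let $z\ge1$. Inequality* (i) *below fails with probability at most $2e^{-z}$, and each of the others with probability at most $e^{-z}$:*

(i) $Q_I\le(1+\eta_I(z))\overline f_I^{\,1/2}+e^{z/2}(EW_I^2)^{1/2}$;

(ii) $Q_I\ge(1-\eta_I(z))\underline f_I^{1/2}$;

(iii) $W_I^2\ge e^{-2z-1}EW_I^2$;

(iv) $Q_I^2\ge e^{-2z-1}EQ_I^2$;

(v) $W_I^2\le e^zEW_I^2$.

PROOF. Let $\xi$ be a standard normal vector and $S$ a real matrix. By Gaussian concentration and the Poincaré inequality, each of

$$\|S\xi\|\le\|S\|_2+\sqrt{2z}\,\|S\|_{\rm op},\qquad\|S\xi\|\ge\|S\|_2-(1+\sqrt{2z})\|S\|_{\rm op}$$

fails with probability at most $e^{-z}$. If $\|S\|_2=1$, then $E\exp(-u\|S\xi\|^2)\le(1+2u)^{-1/2}$ for $u>0$. Markov's inequality with $u=1/(2t^2)$ gives the small-ball bound

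$$\Pr\{\|S\xi\|<t\|S\|_2\}\le e^{1/2}t.$$

This proves (iii) and (iv), and (v) is Markov's inequality.

Regard $Y=(Y_t)$ as a vector in $\mathbb R^{2M}$. The transfer function of $Y_t$ is $e^{it\lambda}a(\lambda-\varphi)$. If the input has a spectral density bounded by $c$, then $E\|Y\|^2\le cMH$ and the covariance matrix of $Y$ has operator norm at most $2\pi c$.

For (i), use the spectral representation to split $x_t$ into its components with frequencies in $\pm I$ and outside $\pm I$. Write $Y=Y^{\rm in}+Y^{\rm out}$ accordingly. Except with probability $e^{-z}$,

$$\|Y^{\rm in}\|\le\overline f_I^{\,1/2}\{(MH)^{1/2}+(4\pi z)^{1/2}\}.$$

By Lemma 6.1(b), $E\|Y^{\rm out}\|^2\le MH\,EW_I^2$. Markov's inequality and Lemma 6.1(c) now give (i).

For (ii), write $Y=S\xi$. The covariance matrix of $Y$ dominates the one obtained from an input with density $\underline f_I$ on $\pm I$ and zero elsewhere. Shrink the singular values of $S$ to the square roots of the ordered eigenvalues of the latter matrix, and call the result $S_1$. Then $\|Y\|\ge\|S_1\xi\|$, and

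$$\|S_1\|_{\rm op}^2\le2\pi\underline f_I,\qquad\|S_1\|_2^2\ge\underline f_IM\int_{-5w}^{5w}a^2.$$

The lower concentration bound and Lemma 6.1(c) give (ii), because $2+(2\pi/21)^{1/2}(1+\sqrt2)<4$. □

LEMMA 6.3. (a) *For $z\ge1$, with probability at least $1-4e^{-z}$, $L_I(z)^2\le\overline f_I$ and $U_I(z)^2\ge\underline f_I$.*

(b) *Let $1\le z\le y\le r/64$ and*

$$\rho_I(y)=4e^{3y}\Big(H^{-1}\int\Psi(\lambda-\varphi)^2\,dF\Big)^{1/2}.$$

*With probability at least $1-5e^{-z}$,*

$$U_I(y)\le(1+4\eta_I(y))\overline f_I^{\,1/2}+\rho_I(y),$$

$$L_I(y)\ge\max\Big\{(1-2\eta_I(y))\underline f_I^{1/2},\ \frac{e^{-z}}{10}\Big(\frac{F(I^\circ)}w\Big)^{1/2}\Big\}-\rho_I(y).$$

PROOF. Part (a) follows from (i)–(iii) of Lemma 6.2, since $e^{z/2}e^{z+1/2}\le e^{2z}$. Part (b) follows from (i), (ii), (iv) and (v), together with $\eta_I(z)\le\eta_I(y)\le1/2$ and the following consequences of Lemma 6.1:

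$$EW_I^2\le4H^{-1}\int\Psi(\lambda-\varphi)^2\,dF,\qquad EQ_I^2\ge\frac{F(I^\circ)}{16w}.\qquad\square$$

For the next lemma, note that $5w\le\varphi\le\pi-5w$. By concavity of the sine function,

$$|\sin\lambda/\sin\varphi-1|\le|\lambda-\varphi|/(5w)\qquad\text{for }\lambda\in I.\tag{6.1}$$

LEMMA 6.4. (a) *If $\theta\in I^\circ$ is a mode of $F$ on the closure of $I$, then for $0<\beta\le1/10$,*

$$\Pr\{u_I^+\in\cos(I^\circ),\ |u_I^+-u_I^-|<\beta|u_I^+-\cos\theta|\}\le9\beta.$$

(b) *Let $I\subset J$ have $r=2^j\ge2$, $|\varphi-\lambda^0|\le w/2$ and $F(I^\circ)>0$, and put*

$$\tau_I^2=\frac{\int(\cos\lambda-\cos\lambda^0)^2a(\lambda-\varphi)^2\,dF}{F(I^\circ)\sin^2\varphi}.$$

*For $t\ge2$, with probability at least $1-4/t$, rule* (B) *rejects every $\theta$ with*

$$Ct(j+1)^2\varepsilon^{-1}\tau_I<|\theta-\lambda^0|\le w/2,$$

*where $C$ is an absolute constant.*

PROOF. Put $k_\pm(\lambda)=a(\lambda-\varphi)\pm a(\lambda+\varphi)$ and $d\nu_\pm=k_\pm^2\,dF$. Up to constant factors, the denominator and numerator of $u_I^\pm$ have transfer functions $e^{it_0\lambda}k_\pm(\lambda)$ and $e^{it_0\lambda}k_\pm(\lambda)\cos\lambda$. Since $k_+$ is even, $k_-$ is odd and $F$ is symmetric, $u_I^+$ and $u_I^-$ are independent.

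We may assume that $\nu_\pm(\mathbb T)>0$: otherwise the event in (a) is null, and in (b) positivity is verified below. Let $m_\pm$ and $\sigma_\pm^2$ be the mean and variance of $\cos\lambda$ under $\nu_\pm/\nu_\pm(\mathbb T)$. Regressing the numerator on the denominator shows that $u_I^\pm$ has the Cauchy law with center $m_\pm$ and scale $\sigma_\pm$.

(a) We claim that

$$\sigma_+^2+(u-m_+)^2\ge(u-\cos\theta)^2/144\qquad\text{for all }u\in\cos(I^\circ).\tag{6.2}$$

Write $u=\cos\chi$ with $\chi\in I^\circ$, and suppose that $\delta=|\chi-\theta|>0$. Let $Z=(\chi-\delta/2,\chi+\delta/2)$, and let $Z'\subset I^\circ$ be the open interval of length $\delta/2$ between $Z$ and $\theta$. Since $\theta$ is a mode, $F(Z)\le2F(Z')$.

We have $k_+\le1$ everywhere, because $k_+$ is the convolution of $K$ with an indicator function, and $k_+\ge1/2$ on $I^\circ$. So $\nu_+(Z)\le8\nu_+(Z')$. Hence at least one ninth of the mass of $\nu_+$ lies outside $\pm Z$.

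Outside $\pm Z$, (6.1) gives $|\cos\lambda-u|\ge0.3\,\delta\sin\varphi$, whereas $|u-\cos\theta|\le1.2\,\delta\sin\varphi$. The left side of (6.2) is the mean of $(\cos\lambda-u)^2$ under $\nu_+/\nu_+(\mathbb T)$, so (6.2) follows.

If $\sigma_+=0$, then (6.2) shows that the event in (a) is null. Otherwise it shows that the density of $u_I^+$ on $\cos(I^\circ)$ is at most $4/|u-\cos\theta|$. Given $u_I^-$, the event confines $u_I^+-\cos\theta$ between $(u_I^--\cos\theta)/(1+\beta)$ and $(u_I^--\cos\theta)/(1-\beta)$. Its probability is therefore at most

$$4\log\frac{1+\beta}{1-\beta}\le9\beta.$$

(b) Since $r\ge2$, we have $|k_\pm|\ge1/2$ on $\pm I^\circ$, so $\nu_\pm(\mathbb T)\ge F(I^\circ)/2$. By symmetry of $F$,

$$\sigma_\pm^2+(m_\pm-\cos\lambda^0)^2\le8\tau_I^2\sin^2\varphi.$$

A standard Cauchy variable exceeds $t-1$ in absolute value with probability at most $2/t$. Thus, with probability at least $1-4/t$, both ratios lie within $3t\tau_I\sin\varphi$ of $\cos\lambda^0$.

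Any $\theta$ in the stated range lies in $I^\circ$ and satisfies

$$|\cos\theta-\cos\lambda^0|\ge0.8\,|\theta-\lambda^0|\sin\varphi,\qquad p_I(\theta)\ge\frac{\varepsilon}{120(j+1)^2}.$$

If the range is nonempty and $C$ is large, then $3t\tau_I\le0.4w$, so $u_I^+\in\cos(I^\circ)$. The second part of (2.1) also holds for large $C$. □

For the last two lemmas, suppose that the covariance matrix $\Sigma_m$ of $m$ observations under $F$ is nonsingular. For a finite signed measure $\Gamma$ on $(0,\pi)$, put

$$v(\lambda)=\Sigma_m^{-1/2}(e^{i\lambda},\dots,e^{im\lambda})^{\top},\qquad B(\Gamma)=\int vv^*\,d\Gamma.$$

Then $\int vv^*dF$ is the identity, and

$$\|v(\lambda)\|=\sup_p|p(\lambda)|,\qquad\|v'(\lambda)\|=\sup_p|p'(\lambda)|,\tag{6.3}$$

where the suprema are over $p(\lambda)=\sum_{t=1}^mp_te^{it\lambda}$ with $\int|p|^2dF=1$. Thus $\|v\|^{-2}$ is the Christoffel function of $F$.

LEMMA 6.5. (a) *Let $G$ be a spectral measure such that $G-F$ is the sum of $\Gamma$ and its reflection. If $\|B(\Gamma)\|_2\le1/10$, then $\mathrm{TV}(P_F^m,P_G^m)\le1/10$.*

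(b) *$\|B(\Gamma)\|_2\le\int\|v\|^2d|\Gamma|$. If $d\Gamma=h\,dF$, then also $\|B(\Gamma)\|_2^2\le\int h^2\|v\|^2dF$.*

(c) *Assume Condition* C.2, *and let the closure of $Z=(\lambda^0-\delta,\lambda^0+\delta)$ lie in the interior of $J$. If $F(Z)^{1/2}\delta\sup_Z\|v'\|\le1/100$, then $\omega_m(F)\ge\delta$.*

PROOF. (a) Let $\beta_i$ be the eigenvalues of $2\operatorname{Re}B(\Gamma)$. The Kullback–Leibler divergence of $P_G^m$ from $P_F^m$ equals

$$\tfrac12\sum_i\{\beta_i-\log(1+\beta_i)\}.\tag{6.4}$$

This is at most $\frac12\sum\beta_i^2$ when all $\beta_i\ge-1/2$, and at most $\frac14\sum\beta_i^2$ when all $\beta_i\ge0$. Here $\sum\beta_i^2\le1/25$, and Pinsker's inequality gives the result.

(b) The first bound is the triangle inequality. For the second, write

$$\|B(\Gamma)\|_2^2=\iint h(\lambda)h(u)|v(\lambda)^*v(u)|^2\,dF(\lambda)\,dF(u).$$

Now use $2h(\lambda)h(u)\le h(\lambda)^2+h(u)^2$ and $\int|v(\lambda)^*v(u)|^2dF(u)=\|v(\lambda)\|^2$.

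(c) Suppose that $c=f(\lambda^0-\delta)\le f(\lambda^0+\delta)$, the other case being symmetric. Then $F(Z)\ge2\delta c$. Define $G$ by putting density $c$ on $Z$ and an atom of mass $F(Z)-2\delta c$ at $\lambda^0+\delta$, with the same change at negative frequencies. Then $\lambda^0+\delta$ is a mode of $G$ on $J$.

The corresponding $\Gamma$ has total mass zero and total variation at most $2F(Z)$, and we may assume that $F(Z)>0$. Put $v_0=v(\lambda^0)$ and $\Delta=\delta\sup_Z\|v'\|$. Each $p$ in (6.3) has $\inf_Z|p|\le F(Z)^{-1/2}$, so $\|v_0\|\le F(Z)^{-1/2}+\Delta$. Therefore

$$\|B(\Gamma)\|_2=\Big\|\int(vv^*-v_0v_0^*)\,d\Gamma\Big\|_2\le2F(Z)\Delta(2\|v_0\|+\Delta)\le\frac1{10},$$

and (a) applies. □

LEMMA 6.6. *Let $m\le n$, $n\ge3$, $R\ge1$ and $\Lambda=\log(nR)$. Suppose that $\Sigma_m$ dominates the identity and that $F(\mathbb T)\le R$. Let $V$ be an interval of length $h\le100\Lambda/m$ on which $dF\ge c\,d\lambda$, with $c>0$, and put $q=\lceil740\Lambda\rceil$. Then for all $\lambda$ within distance $h/q^2$ of $V$,*

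$$\|v(\lambda)\|^2\le\frac{C\Lambda^2}{ch},\qquad\|v'(\lambda)\|^2\le\frac{C\Lambda^6}{ch^3},$$

*where $C$ is an absolute constant.*

PROOF. Take $p$ as in (6.3). Then $\sum|p_t|^2\le1$, so $|p^{(k)}|\le m^{k+1/2}$ for all $k$. Let $P$ be the Taylor polynomial of $p$ of degree $q$ at the midpoint of $V$. Within distance $h$ of that point, both $|p-P|$ and $h|p'-P'|$ are at most

$$m^{1/2}\frac{(mh)^{q+1}}{q!}\le100\Lambda n^{1/2}e^{-q}\le R^{-1/2}\le(ch)^{-1/2}.$$

Here we used $q\ge e^2mh$ and $ch\le F(\mathbb T)$. Since $\int_V|p|^2\le1/c$, it follows that $\int_V|P|^2\le4/c$.

Expansion in Legendre polynomials and Markov's inequality for derivatives give

$$\sup_V|P|^2\le\frac{(q+1)^2}h\int_V|P|^2,\qquad\sup_V|P'|\le\frac{2q^2}h\sup_V|P|.$$

By the extremal property of the Chebyshev polynomial $T_q$, enlarging $V$ by $h/q^2$ on each side multiplies either supremum by at most $T_q(1+2/q^2)\le\cosh2$. See [2] for these classical inequalities. Combining them with the bound on the remainder and with (6.3) proves the lemma. □

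**7. Conclusions.** Inference on the frequency of a cycle does not require a model for its peak. Under local unimodality, one confidence set is valid at every sample size. It has the optimal order $n^{-1}$ at a pole and $n^{-3/2}$ at a line, and at a general peak inside the band it attains the two-point bound up to logarithmic factors.

The results have some limits. The numerical constants in Section 2 were chosen to keep the proofs short, and as they stand the set is informative only for very long series. Theorem 3.2 excludes modes within $100\delta_n$ of the ends of the band, and it says little when the covariance matrix is exponentially ill conditioned. Theorem 3.5 shows that one logarithm must be lost in the sample size, whereas Theorem 3.2 loses three; the exact power remains open.
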